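\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\fin}{\hfill$\diamondsuit$\par\medskip}

\begin{document}

\title{Exact Radial Behavior of Subfunctions of the Stationary
Schr\"odinger Operator in a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ satisfy $\Delta u-q(|x|)u\ge0$, $q\ge0$, in a cone and be bounded
above at its boundary. By the Phragm\'en--Lindel\"of theorem of Levin and
Kheyfits, $u$ is either bounded above or grows at least like a certain
radial function $V$. We describe the functions of this limit growth, with no
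regularity assumptions on the cone or on the behavior of $q$ at infinity.
The answer depends on a splitting number $N_q(r)$. The Ahlfors--Heins
theorem on radial limits of $u/V$ holds if and only if $N_q$ is bounded.
Otherwise $u=o(VN_q)$ along almost every ray, and this rate is exact for each
$q$. For $q=1$ the factor $N_q$ is of order $\ln r$, so Littlewood's theorem
fails for the equation $\Delta u=u$. We also find all $q$ for which the
Hayman--Azarin theorem holds in a smooth cone.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a domain on the unit sphere $S\subset\R^n$, $n\ge2$, whose boundary
is not polar, and let $K=\{(r,\theta): r>0,\ \theta\in D\}$. We study the
subsolutions, or \emph{$c$-subfunctions}, of the operator $L_c=-\Delta+c(x)$
in $K$, where $c(x)\ge q(|x|)\ge0$. Let $\lambda_0>0$ and $\varphi>0$ be the
first Dirichlet eigenvalue and eigenfunction of $D$, with $\|\varphi\|_{L^2}=1$.
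Let $V$ and $W$ be the positive solutions of
\begin{equation}\label{ode}
y''+(n-1)r^{-1}y'-\left(\lambda_0r^{-2}+q(r)\right)y=0
\end{equation}
with $V(0^+)=W(\infty)=0$, normalized by $V(1)=1$ and $r^{n-1}(V'W-VW')=1$.
Levin and Kheyfits \cite[Theorem 3.1]{LK} proved that if a $c$-subfunction
satisfies
\begin{equation}\label{bc}
\limsup_{K\ni x\to x'}u(x)\le A\qquad\mbox{for all }x'\in\partial K,
\end{equation}
and if its \emph{type}
\begin{equation}\label{type}
\kappa=\liminf_{r\to\infty}\frac1{V(r)}\int_Du^+(r,\theta)\varphi(\theta)\,d\sigma(\theta)
\end{equation}
is zero, then $u\le A^+$ in $K$.

For the Laplacian this is only the first case of a stronger principle, which
covers every finite type. If $\kappa<\infty$ and the cone is smooth, then
$u\le A^++\kappa V\varphi$, and $u/V$ tends to a multiple of $\varphi$. The
convergence takes place along almost every ray (Ahlfors and Heins \cite{AH}
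in the plane), and even uniformly outside a set of finite view (Hayman
\cite{Hay}, Azarin \cite{Az}). Finer exceptional sets were studied by Miyamoto
and Yoshida \cite{MY}. Long, Gao and Deng \cite{LGD} carried that theory over
to $L_q$ in smooth cones when $r^2q(r)$ has a finite limit. Under an
assumption of the same kind, a majorant of the form $A^++bV\varphi$ is given
in \cite[Theorem 3.3]{LK}.

For larger potentials, positive \emph{solutions} are well understood through
the work of Murata \cite{Mu} and of Murata and Tsuchida \cite{MT}. Less is known
about subfunctions. Theorem 6.1 of \cite{LK} bounds a Green potential by
$\varepsilon r^{2-n}/W(\delta r)$, $\delta>1$, outside an exceptional set. For
$q=1$ this bound is exponentially larger than $V$, and the exceptional set is
allowed to meet every ray arbitrarily far out. For the equation $\Delta u=u$
in $\R^n$, Kor\'anyi and Taylor \cite{KT} proved a Fatou theorem for positive
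solutions, and Hirata \cite{Hi} showed that their approach regions are best
possible. Lyons, MacGibbon and Taylor \cite{LMT} asked whether Littlewood's
theorem on radial limits of Green potentials holds for this equation. We have
not found an answer in the literature.

\medskip
In Section 2 we attach to equation \eqref{ode} a nondecreasing function
$N_q(r)$, its splitting number. It is bounded if $r^2q(r)$ is bounded, it is
unbounded if $r^2q(r)\to\infty$, and it is of order $\ln r$ if $q=r^\beta$,
$\beta>-2$. Our main result, Theorem~\ref{main} in Section 3, extends the
theorem of Levin and Kheyfits to all finite types, for the same cones and
potentials. If $N_q$ is bounded, the classical majorant and the classical
radial limits persist. If $N_q$ is unbounded, a $q$-subfunction of finite
type satisfies
\[
u(r,\theta)=o\bigl(V(r)N_q(r)\bigr)\qquad\mbox{for almost all }\theta .
\]
The factor $N_q$ is exact for every individual $q$: with any smaller monotone
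factor the estimate can fail on all rays at once.

Section 4 contains estimates of the Green function that hold for arbitrary
$q$. The upper bounds are proved in Section 5 and the examples are built in
Section 6, where we also answer the question of \cite{LMT} in the negative.
In Section 7 we show that the Hayman--Azarin theorem holds up to the boundary
of a smooth cone if and only if
\begin{equation}\label{avg}
\sup_{R\ge1}\int_R^{2R}rq(r)\,dr<\infty .
\end{equation}
The one-dimensional lemmas are proved in two appendices.

\medskip
Several ideas come from earlier work. The monotonicity of the quotient in
\eqref{type} goes back to Ahlfors \cite{Ah} and is used in \cite{LK}. Writing
the Green function through the heat kernels of two factors is the method of
\cite{An,MT}. For $q=0$, Lemma~\ref{rigid} is close to Ancona's uniqueness
theorem for arbitrary cones \cite{An}. The use of the product $VW$ as a local
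length scale follows Davies and Harrell \cite{DH}. Radial limits are deduced
from projection estimates in \cite{LMT}. Our splitting number is modelled on
the one that Bateman \cite{Ba} introduced for directional maximal operators,
though we use none of his results. Our examples are in the spirit of the
Cantor-type constructions of parabolic potential theory; see Kaufman and Wu
\cite{KW}.

\section{Subfunctions and the splitting number of $L_q$}

As in \cite{LK}, the potentials $c(x)$ and $q(|x|)$ belong to $L^p_{loc}(K)$,
where $p>n/2$ for $n\ge4$ and $p=2$ for $n=2,3$. Subfunctions are upper
semicontinuous and not identically $-\infty$. Their negatives are
\emph{superfunctions}, and continuous solutions are called \emph{harmonic}.
Unless $c$ is mentioned, these words refer to $L_q$. We put $d=n-1$. The
surface measure on $S$ is $\sigma$, and $\|\nu\|$ is the total mass of a
measure $\nu$. The letter $b$ denotes positive constants that may depend on
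$n$, $D$, $q$ and on the compact set $E\subset D$ under consideration.

Let $G$ be the Green function of $L_q$ in $K$. A \emph{Green potential} is a
function $G\mu=\int G(\cdot,y)\,d\mu(y)\not\equiv\infty$ with $\mu\ge0$. We
use the following standard facts; see \cite{BHH,CZ} and
\cite[Theorems 2.1, A.1, A.2]{LK}.

\begin{theor}\label{facts}
$1^\circ$ If $u$ is a $c$-subfunction, $c\ge q$ and $A\ge0$, then $(u-A)^+$ is
a $q$-subfunction.

$2^\circ$ A nonnegative superfunction is the sum of its greatest harmonic
minorant and a Green potential. It is also an increasing limit of Green
potentials. A subfunction lying below a Green potential is nonpositive.

$3^\circ$ $G$ is symmetric, continuous off the diagonal, and not larger than
the Green function of the Laplacian. Hence $G\nu$ is continuous if $\nu$ has
compact support in $K$ and
\begin{equation}\label{growth}
\nu(B(x,\rho))\le b\rho^{d}\qquad\mbox{for all balls }B(x,\rho).
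\end{equation}
\end{theor}

Part $2^\circ$ gives a \emph{domination principle}. Let a Green potential $U$
be harmonic in an open set $O\subset K$ and continuous at the points of
$K\cap\partial O$. If $U\le P$ at these points, where $P\ge0$ is a
superfunction, then $U\le P$ in $O$. Indeed, $(U-P)^+$, extended by zero
outside $O$, is a subfunction below $U$.

Most proofs are carried out on the cylinder $\R\times D$, with $t=\ln r$,
$x=(t,\theta)$ and $y=(s,\psi)$. Multiplication of functions by $r^{(n-2)/2}$
turns $L_q$, up to a positive factor, into $-\partial_t^2+Q(t)+H$, where
\[
Q(t)=\tfrac14(n-2)^2+\lambda_0+r^2q(r)\ge\lambda_0,\qquad
H=-\Delta^*-\lambda_0\ge0,
\]
and $\Delta^*$ is the Dirichlet Laplace--Beltrami operator in $D$. We keep the
same letters for the transformed domain, functions and Green function, except
that $V,W$ become $v,w$. Quotients such as $u/V$ do not change, and the
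integral $\int W\,d\mu$ of a Riesz measure becomes $\int w\,d\mu$. The
functions $v,w$ solve $y''=Qy$, with $v'w-vw'=1$; $v$ increases from $0$ to
$\infty$ and $w$ decreases from $\infty$ to $0$. The Green function of
$-\partial_t^2+Q$ is
\[
g(t,s)=v(\min\{t,s\})\,w(\max\{t,s\})\le v(t)w(s).
\]

Let $k_\xi(\theta,\psi)$ be the kernel of $e^{-\xi H}$. We need three standard
properties of it; see \cite[Chapters 3--5]{Da}. First,
\begin{equation}\label{hup}
k_\xi\le b\,\xi^{-d/2}e^{-|\theta-\psi|^2/(5\xi)}\quad(\xi\le1),\qquad
k_\xi\le b\quad(\xi\ge1).
\end{equation}
Second, for every compact $E\subset D$ and every $M>0$,
\begin{equation}\label{hlow}
k_\xi(\theta,\psi)\ge b_M^{-1}\max\{1,\xi^{-d/2}\}\qquad
\mbox{if }\theta,\psi\in E,\ |\theta-\psi|^2\le M\xi .
\end{equation}
These two hold for any $D$. For small $\xi$ they follow by comparing $D$ with
the sphere and with small balls, and for large $\xi$ from the eigenfunction
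expansion. Third, if $\partial D\in C^2$, then $e^{-\xi H}$ is
\emph{intrinsically ultracontractive}: the quotient
$k_\xi(\theta,\psi)/(\varphi(\theta)\varphi(\psi))$ is bounded away from zero
for $\xi\ge\xi_0>0$, and tends to $1$ uniformly as $\xi\to\infty$.

A subset of the cone has \emph{finite view} \cite{Az} if it is covered by balls
$B(x_j,r_j)$ with $r_j<|x_j|/2$ and $\sum(r_j/|x_j|)^{d}<\infty$. By the
Borel--Cantelli lemma, almost every ray meets such a set in a bounded set. On
the cylinder, finite view means finiteness of the Hausdorff content
$\cH(\Gamma)=\inf\{\sum\rho_j^d:\ \Gamma\subset\bigcup B(x_j,\rho_j)\}$. By
Frostman's lemma \cite[Chapter II]{Ca}, a Borel set $\Gamma$ contains the
compact support of a measure $\nu$ such that
\begin{equation}\label{frost}
\nu(B(x,\rho))\le\rho^d,\qquad b^{-1}\min\{1,\cH(\Gamma)\}\le\|\nu\|\le1 .
\end{equation}

We now introduce the quantities that govern our results:
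\[
\ell(t)=v(t)w(t)=r^{n-2}V(r)W(r),\qquad \tau(t,s)=\Bigl|\int_t^s\ell\,\Bigr|,
\]
\[
\delta(t,s)=\max\bigl\{\ell(t),\ \ell(s),\ \sqrt{\tau(t,s)}\bigr\}.
\]
We shall see that $\delta(t,s)$ is the angular width, at the level $t$, of the
Green function with pole at the level $s$. Let $j(t,s)\ge0$ be the integer
with $2^{-j-1}<\min\{1,\delta(t,s)\}\le2^{-j}$. The \emph{length} of an
interval $J=[t,s]$ always means $|J|=\tau(t,s)$.

\head{Definition} A compact interval $J$ has \emph{order $0$} if
$\ell(t)^2\le|J|$ for some $t\in J$. It has \emph{order $k+1$} if it contains
two intervals of order $k$ separated by a gap at least four times as long as
each of them. For $t\ge0$, let $N(t)$ be the least $k\ge1$ such that no
interval $J\subset[0,t]$ with $|J|\le1$ has order $k$. The \emph{splitting
number} is $N_q(r)=N(\ln r)$, $r\ge1$. \fin

An interval of order $k+1$ also has order $k$, and $N$ is nondecreasing. The
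next statement is proved in Appendix B.

\begin{prop}\label{size}
$1^\circ$ $N(t)\le1+\log_2^+\bigl(1/\min_{[0,t]}\ell\bigr)$.

$2^\circ$ There is an absolute constant $C>1$ such that
$s-t\le C^{N(s)}\sqrt{\tau(t,s)}$ whenever $0\le t\le s$ and $\tau(t,s)\le1$.
In particular, if $N$ is bounded, then
\begin{equation}\label{lac}
|t-s|^2\le b\bigl(\tau(t,s)+\tau(t,s)^2\bigr),\qquad t,s\ge0 .
\end{equation}

$3^\circ$ Condition \eqref{avg} implies that $N_q$ is bounded. If
$r^2q(r)\to\infty$, then $N_q\to\infty$. If $r^{\alpha}\le r^2q(r)\le r^{\beta}$
for large $r$, where $0<\alpha\le\beta$, then $N_q(r)\asymp\ln r$.

$4^\circ$ $N_q$ is bounded if
$r^2q(r)\le b\,\mathrm{dist}(\ln r,\mathbf Z)^{-2}$. Thus boundedness of $N_q$
does not imply \eqref{avg}.
\end{prop}

\section{Phragm\'en--Lindel\"of theorem for subfunctions of finite type}

The following is the main result of the paper.

\begin{theor}\label{main}
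Let $D\subset S$ be any domain with nonpolar boundary, let $c(x)\ge q(|x|)\ge0$,
and let $u$ be a $c$-subfunction in $K$ satisfying \eqref{bc}. Then the lower
limit \eqref{type} is a limit, and $u\le A^+$ if $\kappa=0$. Suppose that
$\kappa<\infty$. Put $u_*=u$ if $c=q$, and $u_*=u^+$ otherwise.

$1^\circ$ If $N_q$ is bounded, then
\begin{equation}\label{maj}
u(r,\theta)\le A^++\kappa V(r)\varphi(\theta)\qquad\mbox{in }K .
\end{equation}
Moreover, there are a real number $\gamma$ with $\gamma^+=\kappa$ and a set
$\Gamma$ of finite view such that
\begin{equation}\label{lim}
u_*(r,\theta)/V(r)-\gamma\varphi(\theta)\to0,\qquad
r\to\infty,\quad(r,\theta)\notin\Gamma,
\end{equation}
uniformly for $\theta$ in compact subsets of $D$. In particular,
$u_*/V\to\gamma\varphi$ along almost every ray.

$2^\circ$ If $N_q$ is unbounded, then for almost all $\theta\in D$
\[
u_*(r,\theta)=o\bigl(V(r)N_q(r)\bigr),\qquad r\to\infty .
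\]

$3^\circ$ The factor $N_q$ is exact for every $q$ and $D$. Namely, let
$\omega>0$ be nondecreasing on $[1,\infty)$ and let $N_q/\omega$ be unbounded.
Then there is a Green potential $U=G\mu$, with $\mu$ carried by $\{|y|\ge1\}$
and $\int W\,d\mu<\infty$, such that
\begin{equation}\label{bad}
\limsup_{r\to\infty}\frac{U(r,\theta)}{V(r)\omega(r)}=\infty\qquad
\mbox{for every }\theta\in D .
\end{equation}
The subfunction $-U$ satisfies \eqref{bc} with $A=0$ and has type zero.
\end{theor}

\head{Remark 3.1} When $c\neq q$ one has to pass to $u^+$, since a minorant of
$c$ gives no control of $u$ from below. For example, if $c$ is radial and $V_c$
is the corresponding increasing solution, then $-V_c\varphi$ is a negative
$c$-subfunction. \fin

In this section we construct the harmonic majorant of $u$ and prove
\eqref{maj}. The rest of parts $1^\circ$ and $2^\circ$ is proved in Section 5,
and part $3^\circ$ in Section 6.

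For $z\ge0$, a subscript $z$ marks the objects that correspond to $Q+z$ in
place of $Q$. We put $\eta_z=v_z'/v_z-v'/v$. Let $X$ be the Brownian motion
with generator $\partial_t^2$ started at $t$, and let $T$ be the first time it
reaches $s>t$. Define
\begin{equation}\label{pi}
\pi_{t,s}(d\xi)=\frac{v(s)}{v(t)}\,
\mathbf E\Bigl[e^{-\int_0^TQ(X)};\ T\in d\xi\Bigr],\qquad
\Pi_{t,s}=\int_0^\infty e^{-\xi H}\,\pi_{t,s}(d\xi).
\end{equation}
By the Feynman--Kac formula \cite{CZ},
\begin{equation}\label{lap}
\int_0^\infty e^{-z\xi}\,\pi_{t,s}(d\xi)=\frac{v(s)v_z(t)}{v(t)v_z(s)}
=\exp\Bigl(-\int_t^s\eta_z\Bigr).
\end{equation}
Hence the $\pi_{t,s}$ are probability measures and
$\pi_{t,s}*\pi_{s,s'}=\pi_{t,s'}$. The operators $\Pi_{t,s}$ are symmetric and
positivity preserving, and $\Pi_{t,s}\varphi=\varphi$.

The two components of Brownian motion on $\R\times S$ are independent. So the
same formula shows that, for bounded $f$, the function $v(t)\Pi_{t,s}f$ is the
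generalized solution of the Dirichlet problem in $(-\infty,s)\times D$ with
data $v(s)f$ on $\{s\}\times D$ and zero elsewhere.

\begin{lem}\label{major}
Under \eqref{bc} the limit \eqref{type} exists. If it is finite, there is a
harmonic function $h=v(t)F_t(\theta)\ge0$ such that
\begin{equation}\label{entr}
F_t=\Pi_{t,s}F_s\quad(t<s),\qquad\int_DF_t\varphi\,d\sigma=\kappa,
\end{equation}
and $u(r,\theta)\le A^++V(r)F_{\ln r}(\theta)$ in the cone.
\end{lem}

\head{Proof} By Theorem~\ref{facts}, $(u-A^+)^+$ is a subfunction. It is
bounded in each truncated cone and tends to zero at $\partial K$. Let $f_t$ be
its quotient by $V$ on the sphere $r=e^t$. A subfunction does not exceed the
solution of the Dirichlet problem with its boundary values, so
$f_t\le\Pi_{t,s}f_s$. Therefore $\int f_t\varphi\,d\sigma$ is nondecreasing.
Since $V\to\infty$, its limit is also the limit of the quotient in
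\eqref{type}.

Next, $\Pi_{t,s}f_s$ increases with $s$ to a function $F_t\ge f_t$, and
\eqref{entr} follows by monotone convergence. If $\kappa<\infty$, then $vF$ is
harmonic by Harnack's theorem. \fin

For $\kappa=0$ we get $F=0$ and $u\le A^+$, the conclusion of
\cite[Theorem 3.1]{LK}. The next lemma gives \eqref{maj}.

\begin{lem}\label{rigid}
If $N$ is bounded and $F_t\ge0$ satisfies \eqref{entr} with $\kappa<\infty$,
then $F_t=\kappa\varphi$.
\end{lem}

\head{Proof} By \eqref{lac}, $\tau(i,i+1)\ge2\varepsilon$ for some
$\varepsilon\in(0,1/2)$ and all integers $i\ge0$. Since $|\ell'|<1$
(Lemma~\ref{A}), each $[i,i+1]$ contains an interval $[t_i,t_i+\varepsilon]$ on
which $\ell\ge\varepsilon$. There $v'/v\le1/\varepsilon$, so \eqref{pi} gives
$\pi_{t_i,t_i+\varepsilon}\le e\,\pi^0$. Here $\pi^0$ is the law of the Brownian
passage time over the distance $\varepsilon$, which is absolutely continuous.

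The probability measures not exceeding $e\pi^0$ form a weakly compact set, and
the Fourier transform of each has modulus less than $1$ off the origin. By
compactness this bound is uniform on every compact set
$Y\subset\R\setminus\{0\}$. Thus, for fixed $t$, the quantity
$\sup_Y|\widehat{\pi_{t,s}}|$ decays exponentially as $s\to\infty$. Also,
\eqref{lap} with $z=s^{-4}$ and the bound $\eta_z\le\sqrt z$ of Lemma~\ref{A}
give $\pi_{t,s}([s^4,\infty))\le2(s-t)/s^2\to0$.

We claim that
\begin{equation}\label{mix}
\|\phi*\pi_{t,s}\|_{L^1(\R)}\to0\quad(s\to\infty)\qquad
\mbox{if }\phi\in L^1(\R),\ \int\phi=0 .
\end{equation}
The functions with $\widehat\phi\in C_0^\infty(\R\setminus\{0\})$ are dense in
this subspace of $L^1$, so it suffices to consider them. By Plancherel's
theorem, $\|\phi*\pi_{t,s}\|_{L^2}$ decays exponentially. Hence the integral of
$|\phi*\pi_{t,s}|$ over $[-2s^4,2s^4]$ tends to zero. The integral over the
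complement tends to zero by the tail estimate above. This proves \eqref{mix}.

On $L^1(\varphi\,d\sigma)$ the operators $e^{-\xi H}$ form a strongly continuous
contraction semigroup, and $e^{-\xi H}f\to(\int f\varphi\,d\sigma)\varphi$ as
$\xi\to\infty$, because this is true on the dense subspace $L^2(D)$. Take
$\phi=a^{-1}\mathbf 1_{(0,a)}-R^{-1}\mathbf 1_{(0,R)}$. By \eqref{entr}, in the
norm of $L^1(\varphi\,d\sigma)$,
\[
\Bigl\|\int\phi(\xi)e^{-\xi H}F_t\,d\xi\Bigr\|
=\Bigl\|\int(\phi*\pi_{t,s})(\xi)e^{-\xi H}F_s\,d\xi\Bigr\|
\le\kappa\|\phi*\pi_{t,s}\|_{L^1}\to0 .
\]
So the left side is zero. Letting $a\to0$ and $R\to\infty$, we obtain
$F_t=\kappa\varphi$. \fin

\begin{cor}\label{minimal}
If $N$ is bounded, every harmonic function $h$ with $0\le h\le v\varphi$ is a
constant multiple of $v\varphi$.
\end{cor}

\head{Proof} Put $F_t=h(t,\cdot)/v(t)$. Since $h\ge0$, we have
$F_t\ge\Pi_{t,s}F_s$. The same inequality holds for $\varphi-F_t$, so both are
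equalities and Lemma~\ref{rigid} applies. \fin

In a smooth cone the exact range of validity of \eqref{maj} is wider. The
following dichotomy corresponds to the one known for the Martin boundary (cf.\
\cite{Mu,MT}); we include it for comparison with Theorem~\ref{main}.

\begin{prop}\label{smooth}
Let $\partial D\in C^2$. Inequality \eqref{maj} holds for all $q$-subfunctions
of finite type satisfying \eqref{bc} if and only if
$\int_1^\infty r^{n-3}VW\,dr=\infty$. In that case it also holds for such
$c$-subfunctions with any $c\ge q$.
\end{prop}

\head{Proof} The integral equals $\tau(0,\infty)$. If it diverges, then
\eqref{lap} and \eqref{eta} show that $\pi_{t,s}([0,R])\to0$ as $s\to\infty$,
for every $R$. By intrinsic ultracontractivity, \eqref{entr} then gives
$F_t\ge\kappa\varphi$. Both sides have the same integral against $\varphi$, so
they are equal.

Suppose the integral converges. Let $H\varphi_1=z\varphi_1$, where $z>0$ and
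$\varphi_1\not\equiv0$. By \eqref{eta}, $v_z/v$ increases to a finite limit
$\beta>0$. The subfunction $v_z\varphi_1^+$ has type
$\kappa=\beta\int\varphi_1^+\varphi\,d\sigma>0$. Inequality \eqref{maj} would
give $\beta\varphi_1^+\le\kappa\varphi$, and integration against $\varphi$ would
force equality. This is impossible, because $\varphi_1$ changes sign. \fin

Theorem~\ref{main} also tells exactly when the hypothesis $\kappa=0$ of
\cite{LK} can be tested on rays.

\begin{cor}
Let $u$ be as in Theorem~\ref{main}, with $\kappa<\infty$, and let
\[
\liminf_{r\to\infty}u(r,\theta)/V(r)\le0
\]
for all $\theta$ in a set of positive measure. If $N_q$ is bounded, then
$u\le A^+$. If $N_q$ is unbounded and $D$ is regular, this conclusion can fail
even when the condition holds for every $\theta\in D$.
\end{cor}

\head{Proof} In the first case part $1^\circ$ gives $\gamma\le0$, so $\kappa=0$.
In the second, take $U$ from part $3^\circ$ with $\omega=1$, and put
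$u=(V\varphi-U)^+$. This subfunction vanishes on $\partial K$ and at
arbitrarily distant points of every ray. By \eqref{mean} below and dominated
convergence, $\int U\varphi\,d\sigma=o(V)$. Hence $u$ has type $1$. \fin

\section{Estimates of the Green function of $L_q$ with an arbitrary radial
potential}

Let $p_\xi(t,s)$ be the heat kernel of $-\partial_t^2+Q$. The heat kernel on
the cylinder is $p_\xi k_\xi$, and $G$ is its integral over $\xi>0$. Therefore
\begin{equation}\label{rep}
\cG(x,y):=\frac{G(x,y)}{g(t,s)}=\int_0^\infty k_\xi(\theta,\psi)\,m_{t,s}(d\xi),
\qquad m_{t,s}(d\xi)=\frac{p_\xi(t,s)}{g(t,s)}\,d\xi .
\end{equation}
Here $m_{t,s}$ is a probability measure with Laplace transform
$g_z(t,s)/g(t,s)$. Since $e^{-\xi H}\varphi=\varphi$, for every measure
$\mu\ge0$
\begin{equation}\label{mean}
\int_DG\mu(t,\theta)\varphi(\theta)\,d\sigma(\theta)
=\int g(t,s)\varphi(\psi)\,d\mu(y).
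\end{equation}
In particular, $G\mu\not\equiv\infty$ if $\int w\varphi\,d\mu<\infty$.

The measure $m_{t,s}$ is concentrated where $\xi$ is comparable to
$\delta(t,s)^2$.

\begin{lem}\label{conc}
Write $m=m_{t,s}$, $\delta=\delta(t,s)$ and $\tau=\tau(t,s)$. For all $\rho>0$,
\begin{equation}\label{tails}
m((0,\rho^2])\le e\rho/\delta,\qquad m([\rho^2,\infty))\le7\delta/\rho .
\end{equation}
For $\rho\le1$ we also have
$m((0,\rho^2])\le b\bigl(1+(\tau+\tau^2)/\rho^2\bigr)^{-1}$.
\end{lem}

\head{Proof} Put $z=\rho^{-2}$. Then
\[
m((0,\rho^2])\le e\,g_z/g,\qquad
(1-e^{-1})\,m([\rho^2,\infty))\le1-g_z/g\le\ln(g/g_z).
\]
Now apply part $3^\circ$ of Lemma~\ref{A}. In the second inequality of
\eqref{tails} we may assume $\rho\ge\delta$, and then
$\ln(g/g_z)\le4\delta/\rho$. \fin

For $0<\rho\le1$ and $j\ge0$ introduce the symmetric kernels
\[
\Psi_\rho(x,y)=\rho^{-d}e^{-|\theta-\psi|^2/(5\rho^2)}
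\Bigl(1+\frac{\tau+\tau^2}{\rho^2}\Bigr)^{-3/4},\qquad
\Phi_j=1+\sum_{i\ge0}2^{-|i-j|/4}\,\Psi_{2^{-i}},
\]
where $\tau=\tau(t,s)$.

\begin{theor}\label{green}
For all $x,y\in K$,
\begin{equation}\label{Gup}
\cG(x,y)\le b\,\Phi_{j(t,s)}(x,y).
\end{equation}
If $\theta,\psi$ lie in a compact set $E\subset D$ and
$|\theta-\psi|\le M\delta(t,s)$, then
\begin{equation}\label{Glow}
\cG(x,y)\ge b_M^{-1}\max\{1,\delta(t,s)^{-d}\}.
\end{equation}
\end{theor}

\head{Proof} By \eqref{hup}, the range $\xi>1$ contributes at most $b$ to
\eqref{rep}. Let $\rho=2^{-i}$ and $j=j(t,s)$. By Lemma~\ref{conc}, the number
$m((\rho^2/4,\rho^2])$ is at most $b\,2^{-|i-j|}$, and also at most
$b(1+(\tau+\tau^2)/\rho^2)^{-1}$. We take the geometric mean of these bounds
with weights $1/4$ and $3/4$, use \eqref{hup}, and sum over $i$. This gives
\eqref{Gup}.

By \eqref{tails}, the interval $[(\delta/12)^2,(28\delta)^2]$ has $m$-measure
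at least $1/2$. So \eqref{Glow} follows from \eqref{hlow}. \fin

For a fixed point $x_0=(t_0,\theta_0)$ we have $\delta(t_0,s)\ge\ell(t_0)$.
Hence \eqref{Glow} implies, with $b$ depending also on $x_0$,
\begin{equation}\label{pole}
G(x_0,y)\ge b^{-1}w(s),\qquad s\ge t_0,\quad\psi\in E .
\end{equation}

\section{The Ahlfors--Heins theorem}

In the half-plane, this theorem says that a nonnegative superharmonic function
divided by $r$ has a limit along almost every ray. Its analog for $L_q$ is as
follows.

\begin{theor}\label{super}
Let $P\ge0$ be a superfunction in $K$.

$1^\circ$ If $N_q$ is unbounded, then $P(r,\theta)=o(V(r)N_q(r))$ for almost
all $\theta\in D$.

$2^\circ$ If $N_q$ is bounded and $\gamma_P=\inf_KP/(V\varphi)$, then
$P/V-\gamma_P\varphi\to0$ as $r\to\infty$ outside a set of finite view,
uniformly for $\theta$ in compact subsets of $D$.
\end{theor}

We estimate the sets where $P$ is large by means of an energy integral.

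\begin{lem}\label{energy}
Let $\nu$ have compact support in $K$ and satisfy \eqref{growth}. On this
support, let $f$ be a Borel function with positive infimum, and let $\chi$ be
continuous with $0<\chi\le G(x_0,\cdot)$. Suppose that
\[
\iint\frac{G(x,y)}{f(x)\chi(y)}\,d\nu(x)\,d\nu(y)\le M\|\nu\| .
\]
If $P\ge0$ is a superfunction and $P\ge f$ $\nu$-almost everywhere, then
$\|\nu\|\le4MP(x_0)$.
\end{lem}

\head{Proof} The set $F=\{y\in\mathrm{supp}\,\nu:\ G(\nu/f)(y)\le2M\chi(y)\}$ is
compact, and $\nu(F)\ge\|\nu\|/2$ by Chebyshev's inequality. Let $\nu'$ be the
restriction of $\nu/f$ to $F$. Its Green potential is continuous and does not
exceed $2MG(x_0,\cdot)$ on $F$. By the domination principle the same is true
everywhere. Write $P$ as an increasing limit of Green potentials $G\mu_i$. Then
\[
\nu(F)\le\int P\,d\nu'=\lim_i\int G\nu'\,d\mu_i
\le2M\lim_iG\mu_i(x_0)=2MP(x_0).
\]
\fin

\begin{lem}\label{weak}
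Let $E\subset D$ be compact and let $x_0=(t_0,\theta_0)$ with $t_0\le0$. There
is a constant $b$ such that, for every superfunction $P\ge0$ and every
$\lambda>0$,
\begin{equation}\label{w1}
\sigma\Bigl\{\theta\in E:\ \sup_{t\ge0}\frac{P(t,\theta)}{v(t)N(t)}>\lambda\Bigr\}
\le\frac{bP(x_0)}\lambda .
\end{equation}
If $N$ is bounded, then also
\begin{equation}\label{w2}
\min\bigl\{1,\ \cH\{x\in[0,\infty)\times E:\ P(x)>\lambda v(t)\}\bigr\}
\le\frac{bP(x_0)}\lambda .
\end{equation}
\end{lem}

\head{Proof} Call a measure $\nu$ with compact support in $[0,\infty)\times E$
\emph{admissible} if it satisfies \eqref{growth}, $\|\nu\|\le b$, and
\[
\int\Psi_\rho(x,y)\,d\nu(y)\le b\qquad
\mbox{for all }\rho\le1,\ x\in[0,\infty)\times E .
\]
Then $\int\Phi_j(x,y)\,d\nu(y)\le b$ for every $j$. Lemma~\ref{scales} provides
functions $\beta_j\ge0$ with $\sum_j\beta_j\le22$ and
\[
\frac1{N(\min\{t,s\})}\le\beta_{j(t,s)}(t)+\beta_{j(t,s)}(s).
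\]
Using $g(t,s)\le v(t)w(s)$, the bound \eqref{Gup} and the symmetry of $\Phi_j$,
we get
\[
\iint\frac{G(x,y)\,d\nu(x)\,d\nu(y)}{v(t)N(t)w(s)}
\le b\sum_j\int\beta_j(t)\int\Phi_j(x,y)\,d\nu(y)\,d\nu(x)\le b\|\nu\| .
\]
By \eqref{pole}, Lemma~\ref{energy} applies with $f=\lambda vN$ and $\chi=w/b$.
Thus
\begin{equation}\label{adm}
\|\nu\|\le bP(x_0)/\lambda\qquad
\mbox{if $\nu$ is admissible and $P\ge\lambda vN$ $\nu$-a.e.}
\end{equation}

The function $P$ is lower semicontinuous, and $N$ is a monotone step function.
So the supremum in \eqref{w1} can be taken over a countable set
$\{t_1,t_2,\dots\}$, consisting of the nonnegative rationals and the jump
points of $N$. Split the set in \eqref{w1} into disjoint Borel sets $E_i$ such
that $P(t_i,\cdot)>\lambda v(t_i)N(t_i)$ on $E_i$. Let $\nu$ be the surface
measure on $\bigcup_{i\le k}\{t_i\}\times E_i$. Its projection to $S$ does not
exceed $\sigma$, so it is admissible with constants independent of $k$. Letting
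$k\to\infty$ in \eqref{adm}, we obtain \eqref{w1}.

If $N$ is bounded, then \eqref{lac} gives
\[
\Psi_\rho(x,y)\le b\rho^{-d}e^{-|\theta-\psi|^2/(5\rho^2)}
\bigl(1+|t-s|/\rho\bigr)^{-3/2}.
\]
Summing over cells of size $\rho$, we see that every measure on
$[0,\infty)\times E$ given by \eqref{frost} is admissible. Hence \eqref{w2}
follows from \eqref{adm}, with $\lambda$ replaced by $\lambda/\sup N$. \fin

\head{Proof of Theorem~\ref{super}} \emph{Step 1: Green potentials.} Let
$U=G\mu$, and choose $x_0$ with $t_0\le0$ and $U(x_0)<\infty$. We can write
$\mu=\mu'+\mu''$, where $\mu'$ has compact support and $G\mu''(x_0)$ is as small
as we wish. By the domination principle, $G\mu'$ is at most a constant multiple
of $w\varphi$ outside a compact set. Thus $G\mu'/v\to0$ uniformly as
$t\to\infty$. Applying \eqref{w1} to $G\mu''$, we conclude that $U=o(vN)$ along
almost every ray.

Now let $N$ be bounded, and let the compact sets $E_k$ exhaust $D$. By
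\eqref{w2} we can choose decompositions $\mu=\mu_k'+\mu_k''$ so that
\[
\Gamma_k=\{x\in[0,\infty)\times E_k:\ G\mu_k''(x)>v(t)/k\}
\]
has content at most $2^{-k}$. The set $\Gamma=\bigcup\Gamma_k$ has finite view.
Outside it, $U/v\to0$ uniformly on compact subsets of $D$.

\emph{Step 2: part $1^\circ$.} By Step 1 and the Riesz decomposition, it
suffices to show that $\sup_{t\ge0}h(t,\theta)/v(t)<\infty$ almost everywhere
when $h\ge0$ is harmonic. Take a compact set $E$ and an open set $D'$ with
$E\subset D'\subset\subset D$, and put $O=(-1,T)\times D'$. The balayage of $h$
on $O$ is a Green potential $G\mu_T\le h$. It equals $h$ in $O$, and $\mu_T$ is
carried by $\partial O$. By \eqref{pole} with $t_0=-1$, we have
$\int w\,d\mu_T\le bh(x_0)$, where $b$ does not depend on $T$. For
$x\in[0,T)\times E$,
\[
h(x)/v(t)\le\int\cG(x,y)\,w(s)\,d\mu_T(y).
\]
On the lateral part of $\partial O$ the distance $|\theta-\psi|$ is bounded
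below, so $\cG\le b$ there by \eqref{hup} and \eqref{rep}. On each of the two
bases $s$ is constant, so $\cG$ is an average of the kernels $k_\xi$ with
weights independent of $\psi$. By \eqref{hup}, the integral is therefore at
most $b\,\mathcal M_T(\theta)$, where $\mathcal M_T$ is the Hardy--Littlewood
maximal function of the projection of $w\,d\mu_T$ to $S$. The maximal theorem
gives
\[
\sigma\{\theta\in E:\ \sup_{0\le t<T}h(t,\theta)/v(t)>\lambda\}
\le bh(x_0)/\lambda .
\]
It remains to let $T\to\infty$ and then $\lambda\to\infty$.

\emph{Step 3: part $2^\circ$.} Put $P_0=P-\gamma_Pv\varphi$ and
$U=\min\{P_0,v\varphi\}$. By Corollary~\ref{minimal}, the greatest harmonic
minorant of $U$ is a multiple of $v\varphi$. Since $\inf P_0/(v\varphi)=0$, this
multiple is zero, and $U$ is a Green potential. By Step 1, $U/v\to0$ outside a
set $\Gamma$ of finite view, uniformly on each compact $E\subset D$. So for
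large $t$, at the points of $(\R\times E)\setminus\Gamma$, we have $U<v\varphi$
and hence $P_0=U$. \fin

\head{Proof of Theorem~\ref{main}, parts $1^\circ$ and $2^\circ$} We return to
the cone. Let $h=VF$ be the harmonic function from Lemma~\ref{major}. Then
$P=A^++h-u_*$ is a nonnegative superfunction. Part $2^\circ$ follows by
applying Theorem~\ref{super} to $h$ and to $P$.

If $N_q$ is bounded, then $h=\kappa V\varphi$ by Lemma~\ref{rigid}. This gives
\eqref{maj}, and Theorem~\ref{super} gives \eqref{lim} with
$\gamma=\kappa-\gamma_P$. By \eqref{maj} we may pass to the limit under the
integral in \eqref{type}, which yields $\kappa=\gamma^+$. \fin

\section{Exactness of the rate and Littlewood's theorem}

An interval of order $k$ carries a binary tree of $k$ generations of
subintervals. We lift pieces of the sphere to the leaves of this tree in such a
way that each generation adds a fixed amount to the Green potential.

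\begin{lem}\label{cantor}
Let $E\subset D$ be compact, and let an interval $J$ with $|J|\le1$ have order
$k\ge1$. There is a measure $\mu$ with compact support in $J\times D$ such that
\[
\int w\,d\mu\le1,\qquad
\sup_{t\in J}\frac{G\mu(t,\theta)}{v(t)}\ge\frac kb\quad
\mbox{for every }\theta\in E .
\]
The constant $b$ does not depend on $J$ or $k$.
\end{lem}

\head{Proof} The set $E$ is covered by finitely many bi-Lipschitz images of the
cube $[0,1)^d$, each relatively compact in $D$. It suffices to treat one of
them, which we identify with the cube, and to construct $\mu$ with
$\int w\,d\mu\le5$. Lebesgue measure on the cube is denoted by $d\theta$.

By the definition of order, there are intervals $J_\alpha$, indexed by the
binary words $\alpha$ with at most $k$ letters, with the following properties.
First, $J_\emptyset=J$. Second, $J_{\alpha0}$ lies to the left of
$J_{\alpha1}$, both lie in $J_\alpha$, and the gap between them is at least four
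times as long as each. We denote the length of this gap by $\rho_\alpha^2$.
Third, if $\alpha$ has $k$ letters, there is $t_\alpha\in J_\alpha$ with
$\ell(t_\alpha)^2\le|J_\alpha|$. For these words we put
$\rho_\alpha=\ell(t_\alpha)$. In all cases $\rho_\alpha^2\le|J_\alpha|$, so
$\rho_{\alpha i}\le\rho_\alpha/2$ for $i=0,1$. If $\alpha'$ and $\alpha''$ are
words of $k$ letters beginning with $\alpha0$ and $\alpha1$, then
\begin{equation}\label{sep}
t_{\alpha'}<t_{\alpha''},\qquad
\rho_\alpha\le\delta(t_{\alpha'},t_{\alpha''})\le2\rho_\alpha .
\end{equation}

Define integers $j_\alpha\ge0$ by $2^{-j_\alpha-1}<\rho_\alpha\le2^{-j_\alpha}$.
Then $j_{\alpha i}\ge j_\alpha+1$. Let $Z_\emptyset$ be the whole cube. Let
$Z_{\alpha i}$ consist of the points of $Z_\alpha$ whose first coordinate has
the binary digit $i$ in position $j_\alpha+1$. By induction, $Z_\alpha$ is a
union of dyadic cubes of side $2^{-j_\alpha}$, and each of these cubes is
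divided equally between $Z_{\alpha0}$ and $Z_{\alpha1}$.

Every $\theta$ lies in $Z_{\alpha(\theta)}$ for exactly one word
$\alpha(\theta)$ of $k$ letters, and each such word occurs on a set of measure
$2^{-k}$. Put $t(\theta)=t_{\alpha(\theta)}$. Let $Y$ be the set of $\theta$ for
which $\alpha(\theta)$ has fewer than $k/4$ zeros. By Chebyshev's inequality,
$Y$ has measure at most $4/k$. Define $w\,d\mu$ as the image of
$(1+k\mathbf 1_Y)\,d\theta$ under the map $\theta\mapsto(t(\theta),\theta)$. Its
mass is at most $5$. For $x=(t(\theta),\theta)$ we have
\begin{equation}\label{sum}
\frac{G\mu(x)}{v(t(\theta))}\ge\int_{t(\psi)\ge t(\theta)}
\cG\bigl(x,(t(\psi),\psi)\bigr)\,\bigl(1+k\mathbf 1_Y(\psi)\bigr)\,d\psi .
\end{equation}

Suppose that $\theta\notin Y$. There are at least $k/4$ words $\alpha$ such
that $\alpha(\theta)$ begins with $\alpha0$, and the corresponding sets
$Z_{\alpha1}$ are disjoint. For each such $\alpha$, consider the part of
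$Z_{\alpha1}$ that lies in the dyadic cube of side $2^{-j_\alpha}$ containing
$\theta$. It has measure at least $\rho_\alpha^d/2$. On it
$\cG\ge\rho_\alpha^{-d}/b$, by \eqref{sep} and \eqref{Glow}. Hence the right
side of \eqref{sum} is at least $k/b$.

Suppose that $\theta\in Y$, and put $\alpha=\alpha(\theta)$. The dyadic cube of
side $2^{-j_\alpha}$ containing $\theta$ lies in $Z_\alpha\subset Y$, and
$\delta(t_\alpha,t_\alpha)=\rho_\alpha$. By \eqref{Glow}, this cube alone
contributes at least $k/b$ to \eqref{sum}. \fin

\head{Proof of Theorem~\ref{main}, part $3^\circ$} Let the compact sets $E_i$,
$i\ge1$, exhaust $D$, and let $b_i$ be the constant of Lemma~\ref{cantor} for
$E_i$. Since $N_q/\omega$ is unbounded and $\omega\ge\omega(1)>0$, we can choose
$T_i$ so that $k_i=N(T_i)-2$ satisfies
\[
k_i\ge N(i),\qquad k_i\ge4^ib_i\,\omega(e^{T_i}).
\]
Some interval in $[0,T_i]$ of length at most $1$ has order $k_i+1$. It contains
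two disjoint intervals of order $k_i$. The left one is not contained in $[0,i]$,
because $k_i\ge N(i)$. So the right one, $J_i$, lies in $[i,T_i]$.

Let $\mu_i$ be the measure given by Lemma~\ref{cantor} for $E_i$ and $J_i$, and
put $\mu=\sum2^{-i}\mu_i$. Then $\int w\,d\mu\le1$, so $U=G\mu$ is a Green
potential by \eqref{mean}. For $\theta\in E_i$,
\[
\sup_{t\in J_i}\frac{U(t,\theta)}{v(t)\omega(e^t)}
\ge\frac{2^{-i}k_i}{b_i\,\omega(e^{T_i})}\ge2^i .
\]
This proves \eqref{bad} and completes the proof of Theorem~\ref{main}. \fin

Let $h_0$ be a positive radial solution of $\Delta h=h$ in $\R^n$. Littlewood's
theorem for this equation would say that $U/h_0\to0$ along almost every ray, for
every Green potential $U$ of $-\Delta+1$ in $\R^n$. It fails by exactly a
logarithm.

\begin{cor}
Let $n\ge2$. Every nonnegative superfunction $P$ of $-\Delta+1$ in $\R^n$
satisfies $P(r,\theta)=o(h_0(r)\ln r)$ for almost all $\theta\in S$. If
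$\omega>0$ is nondecreasing and $\liminf_{r\to\infty}\omega(r)/\ln r=0$, then
there is a Green potential $U$ of $-\Delta+1$ in $\R^n$ such that
\[
\limsup_{r\to\infty}\frac{U(r,\theta)}{h_0(r)\omega(r)}=\infty\qquad
\mbox{for every }\theta\in S .
\]
\end{cor}

\head{Proof} Cover $S$ by two open spherical caps. For each of them and for
$q=1$, the asymptotics of the Bessel functions give, for $r\ge1$,
\[
V\asymp h_0\asymp r^{(1-n)/2}e^{r},\qquad W\asymp r^{(1-n)/2}e^{-r}.
\]
Also $N_q(r)\asymp\ln r$ for large $r$, by Proposition~\ref{size}. So the first
assertion follows from Theorem~\ref{super}.

For the second, add the two measures given by part $3^\circ$ of
Theorem~\ref{main}. The fundamental solution of $-\Delta+1$ is comparable to $W$
for $r\ge1$. Hence the Green potential of the sum in $\R^n$ is finite at the
origin. It dominates the Green potential in each of the two cones. \fin

\section{The Hayman--Azarin theorem}

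In Azarin's theorem for smooth cones \cite{Az}, the convergence \eqref{lim} is
uniform in all of $D$. By Theorem~\ref{main}, the version with compact subsets
of $D$ holds if and only if $N_q$ is bounded. Uniformity up to the boundary
requires more.

\begin{theor}\label{HA}
Let $\partial D\in C^2$. Condition \eqref{avg} is necessary and sufficient for
the following to hold: for every $q$-subfunction $u$ of finite type satisfying
\eqref{bc}, there are a constant $\gamma$ and a set $\Gamma$ of finite view such
that $u/V-\gamma\varphi\to0$ uniformly as $x\to\infty$ in $K\setminus\Gamma$.
\end{theor}

\head{Proof} By Lemma~\ref{A}, \eqref{avg} is equivalent to
$\inf_{t\ge-1}\ell>0$.

\emph{Sufficiency.} Put $X=\varphi(\theta)\varphi(\psi)/|x-y|^2$. For
$|t-s|\le1$, the classical estimates of the harmonic Green function
\cite{Az,CZ,Wi} and part $3^\circ$ of Theorem~\ref{facts} give
$G\le b|x-y|^{2-n}\min\{1,X\}$ if $n\ge3$, and $G\le b\ln(1+X)$ if $n=2$. In
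both cases
\begin{equation}\label{near}
G(x,y)\le b|x-y|^{2-n}\min\{X^{1/4},X\},\qquad|t-s|\le1 .
\end{equation}
Since $v'/v<1/\ell$, we have $v(t)w(s)\ge1/b$ for $s\ge0$ and $|t-s|\le1$.
Therefore
\[
G(x,y)\le b\,v(t)\varphi(\theta)\,w(s)\varphi(\psi)
\]
for $s\ge0$ and $|t-s|=1$. By the domination principle this inequality extends
to $|t-s|\ge1$.

Let $\nu$ be a measure on $[0,\infty)\times D$ as in \eqref{frost}. We claim
that
\begin{equation}\label{en2}
\int\frac{G(x,y)}{v(t)w(s)\varphi(\psi)}\,d\nu(y)\le b,\qquad t\ge0 .
\end{equation}
For $|t-s|\ge1$ the integrand is bounded. As $\varphi$ is Lipschitz, there is
$\varepsilon>0$ such that $\varphi(\psi)\asymp\varphi(\theta)$ for
$|x-y|<\varepsilon\varphi(\theta)$. For these $y$ the integrand is at most
$b\varphi(\theta)^{-1/2}|x-y|^{1/2-d}$, by \eqref{near}. For the remaining $y$
with $|t-s|<1$ it is at most $b\varphi(\theta)|x-y|^{-1-d}$. Summation over
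dyadic annuli centered at $x$ proves \eqref{en2}.

Since $\delta\ge\inf\ell>0$, the bound \eqref{tails} and intrinsic
ultracontractivity give
\[
G(x_0,y)\ge b^{-1}v(t_0)\varphi(\theta_0)\,w(s)\varphi(\psi),\qquad
s\ge t_0\ge0,
\]
with $b$ independent of $x_0$. We take the right side as $\chi$ in
Lemma~\ref{energy}, and $f=\lambda v$. By \eqref{frost} and \eqref{en2}, every
superfunction $P_0\ge0$ satisfies
\begin{equation}\label{w3}
\min\bigl\{1,\ \cH\{x:\ t\ge t_0,\ P_0(x)>\lambda v(t)\}\bigr\}
\le\frac{bP_0(x_0)}{\lambda\,v(t_0)\varphi(\theta_0)} .
\end{equation}

Under \eqref{avg}, $N_q$ is bounded. By Section 5, we have
$u=A^++\gamma V\varphi-P_0$ in the cone, where $P_0\ge0$ is a superfunction and
$P_0/V\to0$ along almost every ray. For $\lambda=1/k$, choose $x_0$ on such a
ray so far out that the right side of \eqref{w3} is at most $2^{-k}$. The union
over $k\ge1$ of the resulting sets is the required set $\Gamma$.

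\emph{Necessity.} Let $\inf_{t\ge0}\ell=0$. Put $\rho_j=\varepsilon j^{-1/d}$,
where $\varepsilon$ is so small that there are geodesic balls $B_j\subset D$ of
radius $\rho_j$ touching $\partial D$. Then $\varphi\le b\rho_j$ on $B_j$.
Choose $t_j\ge0$ with $t_{j+1}\ge t_j+2$ and $\ell(t_j)\le\rho_j$. Let $w\,d\mu$
be the surface measure on $\bigcup\{t_j\}\times B_j$. Since
$\int w\varphi\,d\mu\le b\sum\rho_j^{d+1}<\infty$, the function $U=G\mu$ is a
Green potential.

Let $B_j'$ be the ball concentric with $B_j$ of half the radius. By
\eqref{tails}, the measure $m_{t_j,t_j}$ gives mass at least $3/4$ to the range
$\xi\le(28\rho_j)^2$. For such $\xi$ and for $\theta\in B_j'$ we have
$\int_{B_j}k_\xi(\theta,\psi)\,d\sigma(\psi)\ge1/b$, since this integral is at
least the probability that Brownian motion started at $\theta$ stays in $B_j$ up
to time $\xi$. By \eqref{rep}, $U/v\ge1/b$ on $\{t_j\}\times B_j'$, while
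$\varphi\to0$ on these sets.

Each ball allowed in the definition of finite view meets at most one of these
sets, and $\sum\rho_j^d=\infty$. So a set of finite view fails to cover
infinitely many of them. Hence no $\gamma$ and $\Gamma$ exist for $u=-U$. \fin

\appendix
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}

\section{Special solutions of the equation $y''=(Q+z)y$}

We use only that $Q$ is locally integrable and $Q\ge\lambda_0>0$.

\begin{lem}\label{A}
Let $z>0$ and $t\le s$, and write $\tau=\tau(t,s)$, $\delta=\delta(t,s)$.

$1^\circ$ We have $\ell\le1/(2\sqrt{\lambda_0})$, $|\ell'|<1$ and
$0<v'/v<1/\ell$. If $m^2\le Q\le M^2$ on $[t-h,t+h]$, then
\begin{equation}\label{comp}
2m\tanh mh\le1/\ell(t)\le2M+2/h .
\end{equation}
Condition \eqref{avg} holds if and only if $\inf_{t\ge0}\ell>0$.

$2^\circ$ We have $0\le\eta_z\le\sqrt z$ and
\begin{equation}\label{eta}
\frac{z\tau}{1+b\sqrt z}-1\le\int_t^s\eta_z\le z\tau+\sqrt z\,\ell(t).
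\end{equation}

$3^\circ$ We have
\[
\sqrt z\,\delta\le\frac{g(t,s)}{g_z(t,s)}\le\exp\bigl(3\sqrt z\,\delta+z\delta^2\bigr).
\]
For $z\ge1$ this quotient is also at least $b^{-1}(1+z\tau+z\tau^2)$.
\end{lem}

\head{Proof} $1^\circ$ The positive functions $a=v'/v$ and $a^*=-w'/w$ satisfy
\[
a'=Q-a^2,\qquad-(a^*)'=Q-(a^*)^2,\qquad a+a^*=1/\ell,\qquad\ell'=\ell(a-a^*).
\]
Hence $|\ell'|<1$ and $2a\ell=1+\ell'$. If $a<\sqrt{\lambda_0}$ at some point,
the Riccati equation would make $a$ vanish somewhere to the left of that point.
So $a\ge\sqrt{\lambda_0}$. Comparison with the Riccati equations with constant
coefficients gives $m\tanh mh\le a(t)\le M\coth Mh\le M+1/h$. The same bounds
hold for $a^*$ by reflection. This proves the upper bound for $\ell$ and
\eqref{comp}.

Condition \eqref{avg} says that $\int_t^{t+1}Q$ is bounded for $t\ge0$. This
follows from $\inf\ell>0$, because $Q=a'+a^2$ and $0<a<1/\ell$. Conversely,
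$v'(t')=v(t)-v(t-1)\le v(t)$ at some point $t'\in[t-1,t]$. Integrating $v''=Qv$
from $t'$ to $t$ gives $a(t)\le1+\int_{t-1}^tQ$. Similarly,
$a^*(t)\le1+\int_t^{t+1}Q$.

$2^\circ$ Write $\eta=\eta_z$. The function $v_z'v-v_zv'$ vanishes at $-\infty$
and has derivative $zv_zv>0$, so $\eta\ge0$. Next, $\eta'=z-\eta^2-2a\eta$. If
$\eta>\sqrt z$ at some point, then $\eta$ would blow up at a finite point to the
left of it. So $\eta\le\sqrt z$. In the same way, $\eta^*=a_z^*-a^*$ lies in
$[0,\sqrt z]$. Using $2a\ell=1+\ell'$, we obtain the identity
\begin{equation}\label{id}
(\ell\eta)'+\eta(1+\ell\eta)=z\ell .
\end{equation}
Integrating it over $[t,s]$ and using $0\le\ell\eta\le\sqrt z\,\ell\le b\sqrt z$,
we get \eqref{eta}.

$3^\circ$ We have $g(t,s)=\ell(s)\exp(-\int_t^sa)$, and likewise for $g_z$.
Therefore
\begin{equation}\label{quot}
\frac{g(t,s)}{g_z(t,s)}=\frac{\ell(s)}{\ell_z(s)}\exp\int_t^s\eta
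=\bigl(1+\ell(s)\eta(s)+\ell(s)\eta^*(s)\bigr)\exp\int_t^s\eta .
\end{equation}
The upper bound now follows from part $2^\circ$.

By \eqref{id}, the derivative of $(1+\ell(s)\eta(s))\exp\int_t^s\eta$ with
respect to $s$ is at least $z\ell(s)$. Hence
$g/g_z\ge1+z\tau\ge2\sqrt{z\tau}$. Also $\ell_z\le1/(2\sqrt z)$ by the proof of
part $1^\circ$, so $g/g_z\ge2\sqrt z\,\ell(s)$. Since $|(\ell^2)'|\le2\ell$, we
have $\delta^2\le\ell(s)^2+2\tau$. These three inequalities give
$g/g_z\ge\sqrt z\,\delta$.

Finally, let $z\ge1$, and let $t'$ divide $[t,s]$ into two intervals of equal
length. By \eqref{quot} and \eqref{eta},
\[
\frac{g(t,s)}{g_z(t,s)}=\frac{g(t',s)}{g_z(t',s)}\exp\int_t^{t'}\eta
\ge(1+z\tau/2)\,e^{\tau/b-1},
\]
which implies the last assertion. \fin

\section{Properties of the splitting number}

\head{Proof of Proposition~\ref{size}} $1^\circ$ By induction, an interval $J$
of order $k$ contains a point where $\ell^2\le4^{-k}|J|$. If $N(t)\ge2$, apply
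this with $k=N(t)-1$.

$2^\circ$ We show by induction on $k$ that if $J=[t,s]$ does not have order $k$,
then $s-t\le C^k\sqrt{|J|}$. For $k=0$ we have $\ell>\sqrt{|J|}$ on $J$, and the
claim follows by integration.

Suppose that $J$ does not have order $k+1$. We may assume that it has order $k$.
The lengths of its subintervals of order $k$ have a positive infimum. Choose such
a subinterval $I$ whose length is less than twice the infimum. The part of $J$
within $\tau$-distance $4|I|$ of $I$ is covered by at most $18$ subintervals of
length at most $|I|/2$. None of them has order $k$, by the choice of $I$.

The rest of $J$ is covered, on each side of $I$, by subintervals at
$\tau$-distance $d_i=4(5/4)^i|I|$ from $I$ and of length at most $d_i/4$, where
$i\ge0$ and $d_i\le|J|$. None of these has order $k$, since otherwise $J$ would
have order $k+1$. The square roots of the lengths of all the covering intervals
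add up to at most $C\sqrt{|J|}$, with an absolute constant $C$. This completes
the induction. To obtain \eqref{lac}, divide $[t,s]$ into
$\lceil\tau(t,s)\rceil$ intervals of length at most $1$.

$3^\circ$ The first assertion follows from part $1^\circ$ and Lemma~\ref{A}. If
$r^2q\to\infty$, then $\ell\to0$ by \eqref{comp}. Part $2^\circ$ then gives
$C^{N(t+1)}\ge\tau(t,t+1)^{-1/2}\to\infty$. Under the power bounds on $q$,
\eqref{comp} gives $\ln(1/\ell(t))\asymp t$ for large $t$. So the last
inequality and part $1^\circ$ give $N(t)\asymp t$.

$4^\circ$ By \eqref{comp} with $h=\frac12\mathrm{dist}(t,\mathbf Z)$, we have
$\ell(t)\ge\mathrm{dist}(t,\mathbf Z)/b$. Hence $\tau(i,i+1)\ge1/b$ for all
integers $i$. Since $|\ell'|<1$, every $t$ lies within $\tau$-distance
$b_1\ell(t)^2$ of an integer, for some constant $b_1$. Fix $k$ with
$4^k\ge b_1$. By the proof of part $1^\circ$, every interval $J'$ of order $k$
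lies within $\tau$-distance $|J'|$ of an integer.

An interval of order $k+m$ and of length at most $1$ contains $2^m$ intervals of
order $k$, any two of which are separated by at least four times the length of
each. The corresponding integers are therefore distinct, and they lie in an
interval of length at most $3$. So $2^m\le b$. \fin

The last lemma is the source of the factor $N$ in the upper bounds. Its meaning
is that each pair of points can be assigned to one of its two members so that
the pairs assigned to a given point occupy only about $N$ dyadic scales.

\begin{lem}\label{scales}
There are Borel functions $\beta_j\ge0$ on $[0,\infty)$, $j\ge0$, such that
$\sum_j\beta_j\le22$ and
\[
1/N(t)\le\beta_{j(t,s)}(t)+\beta_{j(t,s)}(s),\qquad0\le t\le s .
\]
\end{lem}

\head{Proof} The sets $\Lambda_i=\{t\ge0:\ 2^i\le N(t)<2^{i+1}\}$, $i\ge0$, are
consecutive intervals, some of which may be empty. Let $e_i=\sup\Lambda_i$. For
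$t\in\Lambda_i$ and $h>0$, put
\[
I(t,h)=\{s\in\Lambda_i:\ \tau(t,s)<h\}.
\]
Let $R(t,h)$ be the least $k\ge0$ such that $I(t,h)$ contains no interval of
order $k$. This function is nondecreasing in $h$ and lower semicontinuous in
$t\in\Lambda_i$. By the definition of $N$, we have $R(t,h)\le2^{i+1}$ for
$h\le1/4$.

Let $\chi_j(\rho)=1$ if $\rho\le2^{-j}<8\rho$, and $\chi_j(\rho)=0$ otherwise.
Then $\sum_j\chi_j\le3$. For $t\in\Lambda_i$ define
\begin{align*}
\beta_j(t)={}&\mathbf 1_{\{j\le1\}}+\chi_j(\ell(t))
+\chi_j\bigl(\sqrt{\tau(t,e_i)}\bigr)
+\sum_{i'<i}2^{-i'}\chi_j\bigl(\sqrt{\tau(e_{i'},t)}\bigr)\\
&+2^{-i}\,\mathbf 1_{\{j\ge2\}}\bigl(R(t,4^{1-j})-R(t,4^{-3-j})\bigr).
\end{align*}
Terms that involve an empty $\Lambda_{i'}$ or an infinite $e_i$ are omitted. The
last term telescopes with step four, so
\[
\sum_j\beta_j\le2+3+3+6+8=22 .
\]

Now let $t\le s$ and $t\in\Lambda_i$, and write $j,\delta,\tau$ for their values
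at $(t,s)$. It suffices to prove that $\beta_j(t)+\beta_j(s)\ge2^{-i}$. This is
clear for $j\le1$, so let $j\ge2$. Note that $\chi_j(\rho)=1$ whenever
$\rho\le\delta\le4\rho$. Hence, if $\ell(t)\ge\delta/4$ or
$\ell(s)\ge\delta/4$, the second term of $\beta_j$ gives the claim. We may
therefore assume that
\[
\tau=\delta^2\in(4^{-j-1},4^{-j}],\qquad\ell(t)^2<\tau/16,\qquad
\ell(s)^2<\tau/16 .
\]

Suppose that $s\notin\Lambda_i$. Then $t\le e_i\le s$. If
$\tau(t,e_i)\ge\tau/2$, the third term of $\beta_j(t)$ equals $1$. Otherwise
$\tau(e_i,s)\ge\tau/2$, and the sum in $\beta_j(s)$ is at least $2^{-i}$.

Suppose that $s\in\Lambda_i$. Each of $I(t,\tau/10)$ and $I(s,\tau/10)$ contains
an interval of order $0$, namely the subinterval of $[t,s]$ of length $\tau/16$
with endpoint $t$ or $s$, respectively. Hence
\[
k=\min\{R(t,\tau/10),\ R(s,\tau/10)\}\ge1 .
\]
Let the minimum be attained at $t^*\in\{t,s\}$. Both $I(t,\tau/10)$ and
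$I(s,\tau/10)$ contain an interval of order $k-1$. These two intervals are
shorter than $\tau/5$, and the gap between them is longer than $4\tau/5$. So
their convex hull has order $k$. It lies in $I(t^*,2\tau)$, and therefore
\[
R(t^*,4^{1-j})\ge k+1,\qquad R(t^*,4^{-3-j})\le R(t^*,\tau/10)=k .
\]
Thus the last term of $\beta_j(t^*)$ is at least $2^{-i}$. \fin

\end{document}
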